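\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathtools,slashed}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Ds}{\slashed{D}}
\newcommand{\ns}{\slashed{\nabla}}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\jT}{\langle T\rangle}
\newcommand{\og}{\overline g}
\newcommand{\cl}{\mathsf c}
\newcommand{\ve}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Nonlinear stability of the Milne model with charged Dirac fields}
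\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed, oriented 3+1-dimensional Milne model is future asymptotically stable as a solution of the Einstein--Dirac--Maxwell system. No symmetry is assumed. The matter consists of finitely many spinor fields, each of which is either massive with arbitrary charge or massless and neutral. The Sobolev norms of the spinors are allowed to grow. The growth is kept out of the lapse equation by the continuity equation, following Andersson and Fajman, and out of the Maxwell equations by a correction of the electric field. We also determine the asymptotics of the massive fields, which contain a logarithmic phase.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Milne models and matter}
Let $(M,\gamma)$ be a closed, connected, oriented 3-manifold of sectional curvature $-1$. The \emph{Milne model} over $M$ is the flat spacetime $(0,\infty)\times M$ with metric
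\begin{equation}
-dt^2+t^2\gamma .
\end{equation}
Its future stability in vacuum is a theorem of Andersson and Moncrief \cite{AM11}. Andersson and Fajman \cite{AF} extended this to massive collisionless matter. Stability is now also known for Klein--Gordon fields \cite{Wa,FW}, for the massless fields of Kaluza--Klein theory \cite{BFK}, for charged collisionless matter \cite{BF}, and for dust and fluids \cite{FOW,FOOW}. Scalar fields on the noncompact model are treated in \cite{WY}. None of these results covers spinor fields, which describe electrons and the other fermions. They are the subject of this paper.

\subsection{The stability problem for the Einstein--Dirac--Maxwell system}
Fix masses $m_I\geq0$ and charges $q_I\in\mathbb R$ for $1\leq I\leq\ell$. The Einstein--Dirac--Maxwell system for a metric $\og$, a real one-form $A$ with $F=dA$, and Dirac spinors $\psi_I$ is
\begin{equation}\label{EDM}
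\begin{gathered}
\overline R_{\mu\nu}-\tfrac12\overline R\,\og_{\mu\nu}=\overline T_{\mu\nu},\qquad
(\cl^\mu\overline\nabla_\mu+m_I)\psi_I=0,\\
\overline\nabla^\nu F_{\mu\nu}=\sum_I iq_I\langle\psi_I,\cl_\mu\psi_I\rangle,\\
\overline T_{\mu\nu}=\sum_I\re\langle\psi_I,\cl_{(\mu}\overline\nabla_{\nu)}\psi_I\rangle+F_{\mu\lambda}F_\nu{}^\lambda-\tfrac14\og_{\mu\nu}F_{\lambda\sigma}F^{\lambda\sigma}.
\end{gathered}
\end{equation}
Here $\cl^\mu$ is Clifford multiplication, and on $\psi_I$ the connection includes the term $-iq_IA$. Our conventions are given in Section \ref{sec:spin}.

Particle-like solutions of \eqref{EDM} were found numerically by Finster, Smoller and Yau \cite{FSY}. The local Cauchy problem is studied in \cite{MN}, and the characteristic problem without charge in \cite{ZW}. For the Einstein--Dirac system, the stability of Minkowski space is due to Chen \cite{Ch} in the massless case and to LeFloch, Ma and Zhang \cite{LMZ} in the massive case. Tresoldi \cite{Tr} treats massless, spherically symmetric perturbations of Schwarzschild. Global results for the Maxwell--Dirac equations on a fixed background include \cite{FST,GM,HIS}.

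The stability theorems just listed concern neutral fields on asymptotically flat spacetimes. They do not apply to the Milne model, whose perturbations lift to periodic, nondecaying data on the hyperboloid. To our knowledge, Theorem \ref{thm1} is the first stability theorem without symmetry for a spatially compact spacetime with self-gravitating spinor fields. It appears to be new already for a single neutral field.

\subsection{Stability of the Milne model with spinor fields -- Main theorem}

\subsubsection{Rescaling}
We foliate spacetime by surfaces of constant mean curvature $3/t$ and put $T=\log t$. The rescaled metric, tracefree second fundamental form, lapse and shift are denoted by $(g,\Sigma,N,X)$. For the Milne model they equal $(\gamma,0,1,0)$. The rescaled spinors $\Psi_I=t^{3/2}\psi_I$ satisfy Dirac equations with the growing masses $m_It$. The rescaled electric and magnetic fields are $E$ and $B$, and $\rho$ is $t^3$ times the energy density.

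\subsubsection{Difficulties for charged spinors}
A spatial derivative of the Dirac equation contains the terms
\begin{equation}\label{crit}
m_I\,t\,\nabla N\cdot\Psi_I\qquad\text{and}\qquad q_IE\cdot\Psi_I .
\end{equation}
Neither coefficient decays. The first is sourced by $\rho$ through the lapse equation, the second by the electric current through the Maxwell equations, and both sources are quadratic in $\Psi$. Estimating them by Sobolev norms of $\Psi$ leads to a superlinear differential inequality, which controls the solution only for a finite time.

The first term is the analogue of the critical term in \cite{AF}. The second is worse than for classical particles, whose spatial current carries a small velocity factor. The Dirac current has no such factor, because positive and negative frequencies interfere.

There are two further obstacles. The energy density has no sign, so it cannot bound the field as it does for Klein--Gordon matter in \cite{FW}. Moreover, $\overline T$ contains a derivative of the spinor, while the Dirac equation contains a derivative of the metric. Commuting with arbitrary derivatives therefore loses regularity.

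\subsubsection{Two estimates below top order}
For the first term in \eqref{crit} we use the idea of \cite{AF}: the energy density is estimated through the continuity equation rather than through the norms of the matter field. This works because the Dirac mass enters neither the momentum density nor the stress. The flux terms thus gain a factor $t^{-1}$, which absorbs any polynomial growth in $T$. The price is a derivative, and the elliptic lapse equation returns it.

For the second term we make the same exchange of a derivative for decay. By Gordon's decomposition \cite{Go}, the current is the time derivative of a polarization $P$, up to terms with one more spatial derivative and a factor $t^{-1}$. The energy of $(E-P,B)$ then stays bounded, one order below the regularity of $\Psi$. Both coefficients in \eqref{crit} are now bounded. Since they multiply lower order derivatives of $\Psi$, the spinor norms grow at most polynomially in $T$.

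\subsubsection{Structure of the proof}
We commute the Dirac equation only with the spatial Dirac operator. The time derivative of this operator involves $\nabla\Sigma$ only through $\dv\Sigma$, cf.\ \cite{BG}, and the momentum constraint removes that term. For the geometry we use the gauge of \cite{AM03} and a variant of the corrected energy of \cite{AM11}. All estimates are derived under smallness assumptions, which a bootstrap argument recovers.

\subsubsection*{Main theorem}
Initial data consist of a metric $g_0$, a second fundamental form $K_0$, a potential $A_0$, an electric field $E_0$ and spinors $\psi_{I,0}$ on $M$, subject to the constraint equations. We write $\|\cdot\|_k$ for the $H^k$-norm (Section \ref{sec:norms}) and $\jT=1+T$.

\begin{thm}\label{thm1}
Let $(M,\gamma)$ be as above, with any spin structure. Assume that $q_I=0$ whenever $m_I=0$. There are $\ve_*,C>0$ with the following property. Consider smooth initial data for \eqref{EDM} with $\tr_{g_0}K_0=3$ and
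\begin{equation}\label{data}
\|g_0-\gamma\|_5+\|K_0-\gamma\|_4+\|A_0\|_5+\|E_0\|_4+\sum_I\|\psi_{I,0}\|_5\leq\ve\leq\ve_* .
\end{equation}
Then the maximal globally hyperbolic development is future timelike and null geodesically complete. The future of the initial surface is foliated by surfaces of mean curvature $3e^{-T}$, $T\geq0$, and
\begin{equation}\label{rates}
\begin{aligned}
\|g-\gamma\|_5+\|\Sigma\|_4&\leq C\ve\jT^{13}e^{-T},&\qquad \|E\|_4+\|B\|_4&\leq C\ve,\\
\|N-1\|_5+\|X\|_6&\leq C\ve^2e^{-T},& \|\rho\|_3&\leq C\ve^2,\\
\|\Psi_I\|_k&\leq C\ve\jT^k\quad(0\leq k\leq5).
\end{aligned}
\end{equation}
The condition $\tr_{g_0}K_0=3$ can be dropped if all Sobolev orders in \eqref{data} are raised by three. The foliation then starts at a nearby Cauchy surface.
\end{thm}

The second theorem describes the matter at late times. The matrix $\beta$ and the connection $(D_0,D)$ are defined in Section \ref{sec:spin}.

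\begin{thm}\label{thm2}
The solutions of Theorem \ref{thm1} have the following properties.
\begin{enumerate}
\item[(i)] There is $\rho_\infty\in H^3$ such that, with $\varphi=\frac12(\Delta_\gamma-3)^{-1}\rho_\infty$,
\[\|\rho-\rho_\infty\|_3+\|t(N-1)-\varphi\|_5\leq C\ve^2t^{-1/2}.\]
\item[(ii)] Up to $O(\ve^2t^{-1/2})$ in $H^3$, the pair $(E,B)$ equals a solution of $\partial_TE=\curl_\gamma B$, $\partial_TB=-\curl_\gamma E$.
\item[(iii)] The curve normal to the foliation that starts at $y\in M$ has a spatial limit $y_\infty\in M$. If $m_I>0$, then in a $D_0$-parallel frame along this curve, uniformly in $y$,
\[\Psi_I=\exp\big(-im_I\beta\,[\,t+\varphi(y_\infty)\log t\,]\big)\Psi_{I,\infty}(y)+O(\ve t^{-1/2}).\]
\item[(iv)] If $m_I>0$ and $q_I=0$, then along the same curve
\[|D\Psi_I|=m_I|d\varphi(y_\infty)|\,|\Psi_{I,\infty}(y)|\,T+O(1).\]
If all fields are neutral and $\rho_\infty$ is not constant, then $\sum_I\|\Psi_I\|_1$ grows linearly in $T$.
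\end{enumerate}
\end{thm}

\subsection{Remarks}
Appendix B constructs data satisfying \eqref{data} from arbitrary small free data of total charge zero. Gauss' law makes this condition necessary, which is one reason to allow several fields. By part (iv) of Theorem \ref{thm2}, growth of the spinor norms is a property of the solutions whenever the matter is neutral and does not become homogeneous. The phase in part (iii) is a gravitational analogue of the logarithmic phase for the Maxwell--Dirac equations on Minkowski space \cite{FST,HIS}.

The exponent $13$ is not optimized, and $\ve_*$ depends on the masses and charges. The spinors are classical fields. Massless charged fields are not covered, since the polarization $P$ involves $q_I/m_I$.

\subsection{Overview of the paper}
Section 2 collects the equations, and Section 3 introduces the norms and the smallness assumptions. Sections 4, 5 and 6 treat the spinors, the Maxwell field and the energy density. Sections 7 and 8 contain the elliptic and hyperbolic estimates for the geometry. These are combined in Section 9, and both theorems are proved in Section 10. The appendix deals with local existence and the constraints.

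\section{Preliminaries}

\subsection{The Einstein operator}
A hat refers to the metric $\gamma$. On symmetric 2-tensors the Einstein operator of $\gamma$ is
\[Lu=-\widehat\Delta u-2u+2(\tr_\gamma u)\gamma .\]
The following bound is known \cite{Kr,AF}. We include the short proof.

\begin{lem}\label{lem:L}
$L\geq1$ on $L^2(M,\gamma)$.
\end{lem}
\begin{proof}
The operator preserves the splitting into trace and tracefree parts. On multiples of $\gamma$ it equals $-\widehat\Delta+4$. On tracefree tensors it equals $-\widehat\Delta-2$, and commuting derivatives gives
\[\int|\hn u|^2\geq\int\hn_au_{bc}\hn^bu^{ac}=\int\big(|\dv_\gamma u|^2+3|u|^2\big).\qedhere\]
\end{proof}

\subsection{Variables and gauge}
With $t=e^T$ we write
\[\og=t^2h,\qquad h=-N^2dT^2+g_{ab}(dx^a+X^adT)(dx^b+X^bdT).\]
The slices are denoted by $M_T$ and their future unit normal by $\mathbf n$. We put $\partial_0=\partial_T-\mathcal L_X$. The second fundamental form is $K=\frac12\mathcal L_{\mathbf n}\og=t(g+\Sigma)$. Spatial indices are moved with $g$, whose connection is $\nabla$. The gauge conditions are
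\begin{equation}\label{gauge}
\tr_g\Sigma=0,\qquad V^a:=g^{bc}(\Gamma^a_{bc}-\widehat\Gamma^a_{bc})=0 .
\end{equation}
The second one says that $\mathrm{id}:(M,g)\to(M,\gamma)$ is harmonic. We define
\begin{gather*}
\rho=t^3\,\overline T(\mathbf n,\mathbf n),\qquad J_a=-t\,\overline T(\mathbf n,\partial_a),\qquad S_{ab}=\overline T(\partial_a,\partial_b),\\
u=g-\gamma,\qquad\kappa=N\Sigma+(N-1)g,\qquad W=|\Sigma|^2+\tfrac12(t^{-1}\rho+\tr S).
\end{gather*}
The ADM equations become
\begin{align}
R(g)+6-|\Sigma|^2&=2t^{-1}\rho,\qquad\dv\Sigma=-J,\label{con}\\
\partial_0g&=2\kappa,\label{evg}\\
\partial_0\Sigma_{ab}&=-(1+N)\Sigma_{ab}-N(R_{ab}+2g_{ab})+(1-N)g_{ab}+\nabla_a\nabla_bN\label{evS}\\
&\quad+2N\Sigma_{ac}\Sigma^c_b+N\big(S_{ab}+\tfrac12(t^{-1}\rho-\tr S)g_{ab}\big).\nonumber
\end{align}
Preservation of \eqref{gauge} gives
\begin{align}
(\Delta_g-3-W)(N-1)&=W,\label{lapse}\\
g^{bc}\hn_b\hn_cX^a-(\tr_g\gamma)X^a+g^{ab}\gamma_{bc}X^c&=\nabla^aN-2\Sigma^{ab}\nabla_bN+2NJ^a\label{shift}\\
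&\quad+2N\Sigma^{bc}(\Gamma^a_{bc}-\widehat\Gamma^a_{bc}).\nonumber
\end{align}
To obtain \eqref{shift}, differentiate $V=0$ along $\partial_Tg=\mathcal L_Xg+2\kappa$. Since $V$ is natural in the pair $(g,\gamma)$, the term $\mathcal L_Xg$ contributes $g^{bc}(\mathcal L_X\widehat\Gamma)^a_{bc}$, which is the left-hand side. The contribution of $2\kappa$ is evaluated with \eqref{con}.

For $V=0$ the Ricci tensor is
\[R_{ab}=-\tfrac12g^{cd}\hn_c\hn_du_{ab}-(\tr_g\gamma)g_{ab}+\gamma_{ab}+(\text{terms quadratic in }\hn u).\]
Hence, for $\|u\|_5$ small,
\begin{equation}\label{ricci}
\Ric(g)+2g=\tfrac12Lu-\tfrac12(g^{cd}-\gamma^{cd})\hn_c\hn_du+Q,\qquad\|Q\|_4\leq C\|u\|_5^2 .
\end{equation}

\subsection{Dirac--Maxwell matter}\label{sec:spin}
Let $\alpha^1,\alpha^2,\alpha^3,\beta$ be anticommuting Hermitian $4\times4$ matrices with square $1$. In an orthonormal frame we set
\[\cl^0=-i\beta,\qquad\cl^j=-i\beta\alpha^j,\qquad\langle\phi,\psi\rangle=\phi^\dagger\beta\psi .\]
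Then $\cl^\mu\cl^\nu+\cl^\nu\cl^\mu=2\og^{\mu\nu}$, and each $\cl^\mu$ is skew for $\langle\cdot,\cdot\rangle$. The connection on a spinor of charge $q$ is
\[\partial_\mu+\tfrac14\omega_{\mu\lambda\sigma}\cl^\lambda\cl^\sigma-iqA_\mu,\qquad\omega_{\mu\lambda\sigma}=\og(e_\lambda,\overline\nabla_\mu e_\sigma).\]
Every spin structure on $M$ comes from a global frame. We fix such a frame, orthonormalize it on each slice and add the unit normal. Spinors are then $\mathbb C^4$-valued functions. We omit the index $I$ when only one field is involved.

Project the Levi-Civita connection of $h$ onto the tangent spaces of the slices, lift it to spinors, and add $-iqA$. We denote the resulting derivatives along $\partial_T-X$ and $\partial_a$ by $D_0$ and $D_a$. They preserve $g$, $\beta$, $\alpha_a$ and the Hermitian product. On one-forms, $D_a=\nabla_a$ and $D_0Y_a=\partial_0Y_a-\kappa_a^bY_b$. The full spinor connection of $h$ is
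\begin{equation}\label{split}
\nabla^h_a=D_a+\tfrac12N^{-1}\kappa_{ab}\alpha^b,\qquad\nabla^h_{\partial_T-X}=D_0+\tfrac12\alpha^a\nabla_aN .
\end{equation}
The spatial Dirac operator $\Ds=\alpha^aD_a$ is skew-adjoint and anticommutes with $\beta$. By conformal covariance, $\Psi=t^{3/2}\psi$ solves $(\cl^\mu\nabla^h_\mu+mt)\Psi=0$. Multiplication by $iN\beta$ gives
\begin{equation}\label{dirac}
\mathcal P\Psi+imtN\beta\Psi=0,\qquad\mathcal P:=D_0+N\Ds+\tfrac12\alpha^a\nabla_aN+\tfrac32(N-1).
\end{equation}

Define one-forms $E,B$ by $NE_a=F(\partial_a,\partial_T-X)$ and $*_gB=F|_{M_T}$. With $j_a=\sum_Iq_I\Psi_I^\dagger\alpha_a\Psi_I$, the Maxwell equations are $\dv B=0$, $\dv E=\sum_Iq_I|\Psi_I|^2$ and
\begin{equation}\label{max}
\begin{aligned}
D_0E&=\curl(NB)-Nj+\kappa\cdot E-(\tr\kappa)E,\\
D_0B&=-\curl(NE)+\kappa\cdot B-(\tr\kappa)B .
\end{aligned}
\end{equation}

\subsection{The energy-momentum tensor}
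The next lemma shows that the mass appears only in the energy density.

\begin{lem}\label{lem:T}
For a solution of \eqref{dirac},
\begin{align*}
t^2S_{ab}&=\sum_I\im\Big(\Psi_I^\dagger\alpha_{(a}D_{b)}\Psi_I+\tfrac12\Psi_I^\dagger\alpha_{(a}\Sigma_{b)c}\alpha^c\Psi_I\Big)\\
&\quad+\tfrac12(|E|^2+|B|^2)g_{ab}-E_aE_b-B_aB_b,\\
t^2J_a&=\tfrac12\sum_I\im\big(\Psi_I^\dagger D_a\Psi_I+\Psi_I^\dagger\alpha_a\Ds\Psi_I\big)+(E\times B)_a,\\
\rho&=\sum_Im_I\Psi_I^\dagger\beta\Psi_I+t\tr S .
\end{align*}
\end{lem}
\begin{proof}
The Maxwell terms are standard. In orthonormal frames the spinor part of $\overline T$ is $t^{-4}\re\langle\Psi,\cl_{(\mu}\nabla^h_{\nu)}\Psi\rangle$. Indeed, after symmetrization the conformal change adds only real multiples of $\langle\Psi,\cl_\lambda\Psi\rangle$, which is imaginary.

The spatial components of $\re\langle\Psi,\cl_{(\mu}\nabla^h_{\nu)}\Psi\rangle$ are $\im\Psi^\dagger\alpha_{(a}\nabla^h_{b)}\Psi$. In the other components we substitute $\nabla^h_{e_0}\Psi=-\alpha^b\nabla^h_b\Psi-imt\beta\Psi$. The $00$-component becomes
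\[\re(i\Psi^\dagger\nabla^h_{e_0}\Psi)=mt\Psi^\dagger\beta\Psi+\im\Psi^\dagger\alpha^b\nabla^h_b\Psi .\]
The $0a$-component becomes
\[-\tfrac12\im\big(\Psi^\dagger\nabla^h_a\Psi+\Psi^\dagger\alpha_a\alpha^b\nabla^h_b\Psi\big)-\tfrac12mt\re\Psi^\dagger\alpha_a\beta\Psi .\]
The last term vanishes because $\alpha_a\beta$ is anti-Hermitian. Now insert \eqref{split}. The terms with $\kappa$ in the $0a$-component are imaginary parts of real quantities. The same holds for the pure trace part of $\kappa$ in the spatial components.
\end{proof}

\section{Norms and smallness}\label{sec:norms}

\subsection{Constants}
Constants $C$, and those implicit in $\lesssim$, depend only on $(M,\gamma)$, the fixed frame, and the masses and charges. Differential inequalities for norms are meant in integrated form.

\subsection{Norms}
For tensors, $\|\cdot\|_k$ is the $H^k$-norm of $\gamma$. If $\|u\|_5$ is small, it is equivalent to the $H^k$-norm of $g$ for $k\leq5$. For spinors we use the gauge-invariant norms
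\[\|\Phi\|_k=\sum_{i\leq k}\|D^i\Phi\|_{L^2(g)}.\]
Under \eqref{data} these are equivalent to the ordinary norms on the initial surface.

Kato's inequality $|\nabla|\Phi||\leq|D\Phi|$ yields the Sobolev inequalities for spinors with constants independent of $A$. Thus, for a tensor $b$ and a parallel matrix-valued tensor $\Xi$,
\begin{equation}\label{prod}
\begin{aligned}
\|b\,\Phi\|_k&\lesssim\|b\|_{\max(k,2)}\|\Phi\|_k&&(0\leq k\leq5),\\
\|\Phi^\dagger\Xi\Phi'\|_k&\lesssim\|\Phi\|_k\|\Phi'\|_k&&(2\leq k\leq5),
\end{aligned}
\end{equation}
where $\Phi$ and $\Phi'$ have the same charge.

Let $\Lambda$ be a fixed fourth order operator on tensors with scalar principal symbol. Let $\mathcal Q$ be a differential operator of order $r\leq2$ with coefficients $b$. The Leibniz rule and Sobolev embedding give
\begin{equation}\label{comm}
\|[\Lambda,\mathcal Q]v\|_i\lesssim\|b\|_{4+i}\|v\|_{r+3+i},\qquad i=0,1 .
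\end{equation}

\subsection{Smallness}
We abbreviate
\begin{align*}
\cG&=\|u\|_5+\|\Sigma\|_4,&\cF&=\|E\|_4+\|B\|_4,\\
\cD&=\sum_I\|\Psi_I\|_5,&\cN&=\|N-1\|_6+\|X\|_6,
\end{align*}
and $\ve_0=(\cG+\cF+\cD)|_{T=0}$.

\begin{dfn}
A smooth solution in the gauge \eqref{gauge} is \emph{$\eta$-small} on $[0,T_*)$ if, on this interval,
\begin{equation}\label{small}
\cG\leq\eta\jT^{13}e^{-T},\qquad\cF\leq\eta,\qquad\cD\leq\eta\jT^5 .
\end{equation}
\end{dfn}

From here to the end of Section 9 the solution is $\eta$-small with $\eta\leq\eta_0$, where $\eta_0$ is a sufficiently small constant. No constant depends on $\eta$ or $T_*$.

\subsection{First consequences}
Lemma \ref{lem:T} and \eqref{prod} give
\begin{equation}\label{matter}
\|S\|_4+\|J\|_4\lesssim\eta^2\jT^{10}e^{-2T},\qquad\|\rho\|_4\lesssim\eta^2\jT^{10}.
\end{equation}
Proposition \ref{prop:ell} below, whose proof uses only \eqref{small} and \eqref{matter}, turns this into
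\begin{equation}\label{rough}
\cN\lesssim\eta^2\jT^{10}e^{-T}.
\end{equation}
Consequently
\begin{equation}\label{coef}
\cG+\cN+\|\kappa\|_4+\|\partial_Tg\|_4\lesssim\eta\jT^{13}e^{-T}\lesssim\eta e^{-T/2}.
\end{equation}

\section{$L^2$-estimates for the spinor fields}
For one field $\Psi$ and $0\leq k\leq5$ we define
\[\cE_k(\Psi)=\sum_{i\leq k}\|\Ds^i\Psi\|_0,\qquad\cE_{-1}=0 .\]

\begin{lem}\label{lem:equiv}
$\cE_k(\Psi)$ and $\|\Psi\|_k$ are equivalent for $k\leq5$.
\end{lem}
\begin{proof}
One inequality is immediate. For the other, note that the curvature $\mathcal K$ of $D$ consists of the Riemann tensor of $g$ and $q*_gB$. It is bounded in $H^3$, hence pointwise. Let $k\leq4$. The Weitzenb\"ock formula for the tensor-valued spinor $D^k\Phi$ gives
\[\|D^{k+1}\Phi\|_0\lesssim\|\Ds D^k\Phi\|_0+\|D^k\Phi\|_0 .\]
The commutator $[\Ds,D^k]\Phi$ is a sum of contractions of $\nabla^i\mathcal K\otimes D^{k-1-i}\Phi$ with $i\leq3$. Its $L^2$-norm is at most $C\|\Phi\|_{k-1}$. Therefore $\|\Phi\|_{k+1}\lesssim\|\Ds\Phi\|_k+\|\Phi\|_k$, and the claim follows by induction.
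\end{proof}

\begin{lem}\label{lem:B}
We have
\[[\mathcal P,\Ds]=b^aD_a+b_0+iqN\alpha^aE_a ,\]
with matrix-valued coefficients satisfying $\|b\|_4+\|b_0\|_4\lesssim\eta e^{-T/2}$.
\end{lem}
\begin{proof}
By \eqref{evg}, $[\partial_0,\nabla_a]Y^b=(\nabla_a\kappa^b_c+\nabla_c\kappa_a^b-\nabla^b\kappa_{ac})Y^c$. Also $D_0Y^b=\partial_0Y^b+\kappa^b_cY^c$. So the mixed curvature of $(D_0,D_a)$ on tangent vectors is $\Theta_{abc}=\nabla_c\kappa_{ab}-\nabla_b\kappa_{ac}$. On spinors this gives
\begin{equation}\label{D0Da}
[D_0,D_a]=-\kappa_a^bD_b+\tfrac14\Theta_{abc}\alpha^b\alpha^c+iqNE_a .
\end{equation}
We multiply by $\alpha^a$ and use
\[\alpha^a\alpha^b\alpha^c=\alpha^{[a}\alpha^b\alpha^{c]}+g^{ab}\alpha^c-g^{ac}\alpha^b+g^{bc}\alpha^a .\]
The totally antisymmetric part of $\Theta$ vanishes. Hence
\begin{align*}
\tfrac14\Theta_{abc}\alpha^a\alpha^b\alpha^c&=\tfrac12(\nabla_c\tr\kappa-\nabla^a\kappa_{ac})\alpha^c\\
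&=\big(\nabla_cN-\tfrac12\Sigma_{ac}\nabla^aN+\tfrac12NJ_c\big)\alpha^c,
\end{align*}
where the last step uses the momentum constraint. No derivative of $\Sigma$ remains. The other terms of $\mathcal P$ contribute first order terms with coefficients $\nabla N$, and zeroth order terms with coefficients $\nabla N$ and $\nabla^2N$. The bounds follow from \eqref{matter} and \eqref{coef}.
\end{proof}

\begin{prop}\label{prop:dirac}
For $0\leq k\leq5$,
\[\partial_T\cE_k(\Psi)\lesssim\eta e^{-T/2}\cE_k(\Psi)+\big(\|E\|_4+e^T\|N-1\|_5\big)\cE_{k-1}(\Psi).\]
\end{prop}
\begin{proof}
We have $\partial_0dV_g=3(N-1)dV_g$, and for any spinor $\Phi$
\[2\re\Phi^\dagger(N\Ds+\tfrac12\alpha^a\nabla_aN)\Phi=\nabla_a(N\Phi^\dagger\alpha^a\Phi).\]
Since $imtN\beta$ is anti-Hermitian, it follows that, for either sign,
\begin{equation}\label{L2}
\partial_T\|\Phi\|_0^2=2\re\int_M\Phi^\dagger(\mathcal P\pm imtN\beta)\Phi\,dV_g .
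\end{equation}
Put $\Psi^{(k)}=\Ds^k\Psi$ and $R_k=(\mathcal P+(-1)^kimtN\beta)\Psi^{(k)}$. Then $R_0=0$. Applying $\Ds$ and using $\Ds\beta=-\beta\Ds$, we find
\begin{equation}\label{Rk}
R_{k+1}=\Ds R_k+[\mathcal P,\Ds]\Psi^{(k)}-(-1)^kimt\,(\alpha^a\nabla_aN)\beta\Psi^{(k)} .
\end{equation}
Thus $R_k$ is a sum over $0\leq i<k$ of $\Ds^{k-1-i}$ applied to the last two terms of \eqref{Rk} with index $i$. At most four derivatives fall on a coefficient. By Lemma \ref{lem:B} and \eqref{prod},
\begin{align*}
\|R_k\|_0&\lesssim\sum_{i<k}\Big(\eta e^{-T/2}\|\Psi^{(i)}\|_{k-i}+\big(\|E\|_4+t\|\nabla N\|_4\big)\|\Psi^{(i)}\|_{k-1-i}\Big)\\
&\lesssim\eta e^{-T/2}\|\Psi\|_k+\big(\|E\|_4+t\|N-1\|_5\big)\|\Psi\|_{k-1}.
\end{align*}
By \eqref{L2}, $\partial_T\|\Psi^{(k)}\|_0\leq\|R_k\|_0$. Lemma \ref{lem:equiv} completes the proof.
\end{proof}

\section{Control of the Maxwell field}
Since charged fields are massive, we may define the polarization
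\[P_a=\sum_{q_I\neq0}\frac{q_I}{2m_It}\,\Psi_I^\dagger\,i\beta\alpha_a\Psi_I .\]
It is real because $i\beta\alpha_a$ is Hermitian.

\begin{lem}\label{lem:P}
$\|P\|_5+\|D_0P+Nj\|_4\lesssim\eta^2\jT^{10}e^{-T}$.
\end{lem}
\begin{proof}
Write \eqref{dirac} as $D_0\Psi=-imtN\beta\Psi+\vartheta$, so that $\|\vartheta\|_4\lesssim\|\Psi\|_5$. From $[\beta,i\beta\alpha_a]=2i\alpha_a$ we obtain
\[D_0(\Psi^\dagger i\beta\alpha_a\Psi)=-2mtN\,\Psi^\dagger\alpha_a\Psi+2\re\Psi^\dagger i\beta\alpha_a\vartheta .\]
Therefore
\[D_0P_a+Nj_a=-P_a+\sum_{q_I\neq0}\frac{q_I}{m_It}\re\Psi_I^\dagger i\beta\alpha_a\vartheta_I .\]
By \eqref{prod}, both norms in the statement are at most $Ct^{-1}\cD^2$.
\end{proof}

\begin{prop}\label{prop:max}
$\cF\lesssim\ve_0+\eta^2$.
\end{prop}
\begin{proof}
Let $\widetilde E=E-P$. By \eqref{max}, Lemma \ref{lem:P} and \eqref{coef},
\begin{equation}\label{max2}
\begin{aligned}
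(\partial_T-\hn_X)\widetilde E&=N\curl_gB+r_1,\\
(\partial_T-\hn_X)B&=-N\curl_g\widetilde E+r_2,
\end{aligned}
\qquad\|r_1\|_4+\|r_2\|_4\lesssim\eta^2e^{-T/2}.
\end{equation}
Here $r_2$ contains $\curl(NP)$, which is why $P$ was estimated in $H^5$.

Let $\Delta_H\geq0$ be the Hodge Laplacian of $\gamma$. The operator $\Lambda=(1+\Delta_H)^2$ is an isomorphism $H^4\to L^2$ and commutes with $\curl_\gamma$. The first order operators $\hn_X$ and $N\curl_g-\curl_\gamma$ have coefficients of size $\eta e^{-T/2}$ in $H^4$. By \eqref{comm}, $(\Lambda\widetilde E,\Lambda B)$ solves \eqref{max2} with new errors of size $\eta^2e^{-T/2}$ in $L^2$.

We differentiate $\int(|\Lambda\widetilde E|_g^2+|\Lambda B|_g^2)dV_g$ and integrate by parts. As $\curl_g$ is symmetric, the principal terms leave only factors $\nabla N$, $\hn X$, $X$ and $\partial_Tg$. These are pointwise $O(\eta e^{-T/2})$. So the square root of this energy has derivative $O(\eta^2e^{-T/2})$. Integrate, and use $\|P\|_4\lesssim\eta^2$.
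\end{proof}

\section{An estimate from the continuity equation}
The normal component of $\overline\nabla^\mu\overline T_{\mu\nu}=0$ reads
\begin{equation}\label{cont}
\partial_T\rho=X^a\nabla_a\rho+3(1-N)\rho-t\Big(N^{-1}\nabla_a(N^2J^a)+N\tr S+N\Sigma^{ab}S_{ab}\Big).
\end{equation}
As in \cite{AF}, it removes the growth from \eqref{matter} at the cost of one derivative.

\begin{prop}\label{prop:rho}
$\|\partial_T\rho\|_3\lesssim\eta^2e^{-T/2}$ and $\|\rho\|_3\lesssim\eta^2$.
\end{prop}
\begin{proof}
By \eqref{cont}, \eqref{matter} and \eqref{rough},
\[\|\partial_T\rho\|_3\lesssim\cN\|\rho\|_4+e^T\big(\|J\|_4+\|S\|_3\big)\lesssim\eta^2\jT^{20}e^{-T}.\]
At $T=0$ we have $\|\rho\|_3\lesssim\eta^2$ by \eqref{matter}.
\end{proof}

\section{Elliptic estimates}
The function $W$ has no sign. We therefore invert the lapse operator perturbatively.

\begin{prop}\label{prop:ell}
For $k=3,4$,
\begin{align*}
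\|N-1\|_{k+2}&\lesssim\cG^2+e^{-T}\|\rho\|_k+\|S\|_k,\\
\|X\|_6&\lesssim\|N-1\|_5+\cG^2+\|J\|_4 .
\end{align*}
\end{prop}
\begin{proof}
By \eqref{small} and \eqref{matter}, $\|u\|_5+\|W\|_4\lesssim\eta$. So the operators on the left of \eqref{lapse} and \eqref{shift} differ from $\widehat\Delta-3$ and $\widehat\Delta-2$ by $O(\eta)$, as maps $H^{k+2}\to H^k$. The unperturbed operators are isomorphisms, hence so are the perturbed ones, with uniformly bounded inverses. It remains to estimate the right-hand sides, using that $H^3$ and $H^4$ are algebras.
\end{proof}

The case $k=4$ proves \eqref{rough}. The case $k=3$ and Proposition \ref{prop:rho} give the sharp rate.

\begin{cor}\label{cor:sharp}
$\|N-1\|_5+\|X\|_6\lesssim\eta^2e^{-T}$.
\end{cor}

The norm $\|N-1\|_5$ is exactly the one that appears in Proposition \ref{prop:dirac}.

\section{Energy estimate -- geometry}

\subsection{The commuted system}
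Put $\mathfrak r=\eta^2\jT^{10}e^{-T}$. The quantities $\cN$, $e^{-T}\|\rho\|_4$ and $\|S\|_4$ are $O(\mathfrak r)$. So is any product of two terms on the left of \eqref{coef}. Hence \eqref{evg}, \eqref{evS} and \eqref{ricci} give
\begin{align*}
(\partial_T-\hn_X)u&=2N\Sigma+f_1,\\
(\partial_T-\hn_X)\Sigma&=-2\Sigma-\tfrac12Lu+\tfrac12(Ng^{cd}-\gamma^{cd})\hn_c\hn_du+f_2,
\end{align*}
with $\|f_1\|_5+\|f_2\|_4\lesssim\mathfrak r$. Define
\[U=L^2u,\qquad Y=L^2(u+2\Sigma),\qquad\mathsf RU=3U-2(\tr_\gamma U)\gamma .\]
Then $L-1=-\widehat\Delta-\mathsf R$. By Lemma \ref{lem:L} and elliptic regularity, $\|U\|_1+\|Y\|_0$ is equivalent to $\cG$.

We apply $L^2$ to the system. Its commutators with $\hn_X$, with $N-1$ and with $(Ng^{cd}-\gamma^{cd})\hn_c\hn_d$ are estimated by \eqref{comm}. We take $i=1$ in the first equation and $i=0$ in the second. The result is
\begin{equation}\label{UY}
\begin{aligned}
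(\partial_T-\hn_X)U&=-U+NY+G_1,\\
(\partial_T-\hn_X)Y&=-Y+\hn_c(Ng^{cd}\hn_dU)+\mathsf RU+G_2,
\end{aligned}
\end{equation}
with $\|G_1\|_1+\|G_2\|_0\lesssim\mathfrak r$.

\subsection{Energy}
In this subsection, products and integrals are those of $\gamma$. Let
\[\mathbf E=\int_M\Big(|Y|^2+g^{cd}\,\hn_cU\cdot\hn_dU-\mathsf RU\cdot U+\jT^{-2}|U|^2\Big).\]
The two middle terms contribute $\int(L-1)U\cdot U+O(\cG^3)$. The form $\int(L-1)U\cdot U$ is nonnegative, and together with $\|U\|_0^2$ it controls $\|U\|_1^2$. Since $\cG\lesssim\eta\jT^{-2}$, we obtain
\begin{equation}\label{coerc}
\jT^{-2}\cG^2\lesssim\mathbf E\lesssim\cG^2,\qquad\|Y\|_0^2+\jT^{-2}\|U\|_0^2\leq\mathbf E+C\cG^3 .
\end{equation}

\begin{prop}\label{prop:geom}
$\cG\lesssim(\ve_0+\eta^2)\jT^{13}e^{-T}$.
\end{prop}
\begin{proof}
Differentiate $\mathbf E$ using \eqref{UY}. The terms $-U$ and $-Y$ give $-2\mathbf E$. The principal terms and the terms with $\mathsf R$ cancel up to lapse factors:
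\begin{gather*}
\int Y\cdot\hn_c(Ng^{cd}\hn_dU)+\int g^{cd}\,\hn_c(NY)\cdot\hn_dU=\int g^{cd}\,\partial_cN\;Y\cdot\hn_dU,\\
\int Y\cdot\mathsf RU-\int NY\cdot\mathsf RU=\int(1-N)Y\cdot\mathsf RU .
\end{gather*}
After an integration by parts, the transport terms and the term with $\partial_Tg$ are at most $C(\|X\|_{C^1}+\|\partial_Tg\|_{C^0})\cG^2$. All these errors are $O(\mathfrak r\cG)$, as are the terms with $G_1$ and $G_2$. The derivative of $\jT^{-2}$ is negative. Hence, by \eqref{coerc},
\[\partial_T\mathbf E\leq-2\mathbf E+2\jT^{-2}\int U\cdot Y+C\mathfrak r\cG\leq-\big(2-\jT^{-1}\big)\mathbf E+C\mathfrak r\jT\mathbf E^{1/2}.\]
This says that $\partial_T\big(e^T\jT^{-1/2}\mathbf E^{1/2}\big)\lesssim\eta^2\jT^{21/2}$. Therefore $\mathbf E^{1/2}\lesssim(\ve_0+\eta^2)\jT^{12}e^{-T}$, and \eqref{coerc} gives the claim.
\end{proof}

\section{The combined estimate}

\begin{prop}\label{prop:total}
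There is $C_1\geq1$ such that every $\eta$-small solution with $\eta\leq\eta_0$ satisfies
\[\jT^{-13}e^T\cG+\cF+\sum_I\sum_{k\leq5}\jT^{-k}\|\Psi_I\|_k\leq C_1(\ve_0+\eta^2).\]
\end{prop}
\begin{proof}
The first two terms are covered by Propositions \ref{prop:geom} and \ref{prop:max}. By \eqref{small} and Corollary \ref{cor:sharp}, Proposition \ref{prop:dirac} becomes
\[\partial_T\cE_k\lesssim\eta e^{-T/2}\cE_k+\eta\,\cE_{k-1}.\]
Gronwall's lemma gives $\cE_k(T)\lesssim\ve_0+\int_0^T\cE_{k-1}$. By induction on $k$, $\cE_k\lesssim\ve_0\jT^k$. Now use Lemma \ref{lem:equiv}.
\end{proof}

\section{Global existence and completeness}

\subsection{The initial surface}
We work inside the maximal development given by Proposition \ref{prop:loc} in Appendix A.

Suppose first that $\tr_{g_0}K_0=3$ is not assumed, and that \eqref{data} holds with three more derivatives. By Proposition \ref{prop:loc} and Sobolev embedding, the solution is $C\ve$-close in $C^6$ to the Milne model on a fixed slab around $t=1$. The mean curvature of the graph $t=1+f$ is a $C^1$ function of $(f,\og)\in H^6\times C^6$ with values in $H^4$. Its derivative in $f$ at the Milne model is the isomorphism $\widehat\Delta-3$. The implicit function theorem gives a graph of mean curvature $3$ with $\|f\|_6\lesssim\ve$. It is smooth by elliptic regularity, and the data induced on it satisfy \eqref{data} with $C\ve$ in place of $\ve$. We may therefore assume $\tr_{g_0}K_0=3$.

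The harmonic map equation for maps $(M,g_0)\to(M,\gamma)$ has linearization $\widehat\Delta-2$ at $g_0=\gamma$ and the identity. So there is a smooth harmonic diffeomorphism which is $C\ve$-close to the identity in $H^6$. Using it as a change of coordinates, we achieve \eqref{gauge} at $T=0$, with $\ve_0\leq C_0\ve$ for a constant $C_0$.

\subsection{Continuation}
Let a smooth slice satisfy \eqref{gauge}, with $u$ and $W$ small. The linearized mean curvature operator of the slice is $t^{-2}(\Delta_g-3-W)$, and the linearized harmonic map operator is the one in \eqref{shift}. Both are invertible. By the implicit function theorem, the slice belongs to a smooth, locally unique family of slices and coordinates satisfying \eqref{gauge}. The lapse solves \eqref{lapse} and is positive, so the family is a foliation. In particular, the gauge exists for small $T\geq0$.

\begin{lem}\label{lem:cont}
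If the solution is $\eta$-small on $[0,T_*)$ with $\eta\leq\eta_0$ and $T_*<\infty$, then the foliation and the coordinates extend smoothly beyond $T_*$.
\end{lem}
\begin{proof}
On each slice we choose a gauge in which $A$ is the sum of a $\gamma$-coexact and a $\gamma$-harmonic form. The coexact part is bounded in $H^5$ by $C\|B\|_4$. The time derivative of the harmonic part is the harmonic projection of $F(\partial_T,\cdot)=-NE+\iota_X*_gB$, which is bounded. So the data induced on the slices $M_T$, $T<T_*$, are bounded in the spaces of \eqref{data}.

By Proposition \ref{prop:loc}, each $M_{T_1}$ has a smooth development on a compact slab whose thickness in proper time is bounded below independently of $T_1$. For $T_1<T<T_*$, the points of $M_T$ have Lorentzian distance at most $Ce^{T_*}(T_*-T_1)$ from $M_{T_1}$. If $T_1$ is close to $T_*$, all these slices lie in the slab.

Let $\chi\geq0$ be the hyperbolic angle between $\mathbf n$ and the normal of the time function of the slab. The acceleration of $\mathbf n$ is bounded by \eqref{rough}. Hence $\log\cosh\chi$ has bounded derivative along the integral curves of $\mathbf n$, with respect to the time of the slab. The slices are thus uniformly spacelike graphs with bounded second fundamental form. Schauder estimates for the mean curvature equation bound them in $C^\infty$. They are monotone in $T$, so they converge to a smooth spacelike slice $M_{T_*}$.

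The harmonic maps $M_T\to(M,\gamma)$ have bounded differentials with bounded inverses. By elliptic regularity and the bound on $X$, they converge smoothly to a harmonic diffeomorphism. The smallness of $u$ and $W$ passes to the limit, and the argument before the lemma applies at $M_{T_*}$.
\end{proof}

\subsection{Closing the bootstrap argument}
Set $\eta=4C_0C_1\ve$. Choose $\ve_*$ so small that $\eta\leq\eta_0$ and $\eta^2\leq C_0\ve$. Let $T_*$ be the supremum of the times up to which the gauge exists and the solution is $\eta$-small. Then $T_*>0$. By Proposition \ref{prop:total}, the inequalities \eqref{small} hold on $[0,T_*)$ with $2C_0C_1\ve=\eta/2$ in place of $\eta$. If $T_*$ were finite, Lemma \ref{lem:cont} and continuity would contradict its definition. Hence $T_*=\infty$. The bounds \eqref{rates} follow from Propositions \ref{prop:total} and \ref{prop:rho} and Corollary \ref{cor:sharp}.

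\subsection{Future completeness}
The slices $M_T$ are compact Cauchy surfaces. Every point of $M_T$ has Lorentzian distance at least $(e^T-1)/2$ from $M_0$. Each point of the development has finite distance from $M_0$, so the foliation covers the whole future of $M_0$.

For completeness we argue as in \cite{CC}. Consider a future inextendible causal geodesic with affine parameter $\lambda$. Write its velocity as $e\,\mathbf n+p$, with $p$ tangent to the slices and $|p|_{\og}\leq e$. Then
\[\frac{dT}{d\lambda}=\frac e{tN},\qquad\frac{de}{d\lambda}=-K(p,p)-e\,p(\log N).\]
As $K=t(g+\Sigma)$ is positive, $\frac d{dT}\log e\leq|\nabla N|_g\lesssim\ve^2e^{-T}$. So $e$ is bounded, and $\lambda=\int tN e^{-1}dT$ diverges as $T\to\infty$. This completes the proof of Theorem \ref{thm1}.

\subsection{Asymptotics}
We now prove Theorem \ref{thm2}. All previous estimates hold with $\eta=C\ve$.

(i) The convergence of $\rho$ follows from Proposition \ref{prop:rho}. We have $\|tW-\frac12\rho_\infty\|_3\lesssim\ve^2t^{-1/2}$. Multiplying \eqref{lapse} by $t$ and using \eqref{rates}, we get
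\[\|(\widehat\Delta-3)(t(N-1)-\varphi)\|_3\lesssim\ve^2t^{-1/2}.\]

(ii) By \eqref{max2}, $(\widetilde E,B)$ solves the stated system up to an error of size $\ve^2e^{-T/2}$ in $H^3$. That system generates a group which is uniformly bounded on $H^3$, because it preserves $L^2$ and commutes with $\Delta_H$. Duhamel's formula and Lemma \ref{lem:P} give the claim.

(iii) The normal curves solve $\dot x=-X$. By \eqref{rates} they converge at the rate $\ve^2e^{-T}$, and $y\mapsto y_\infty$ is a $C^1$ diffeomorphism. We use the first step of the Foldy--Wouthuysen transformation \cite{FoW},
\[\Phi=\Psi-\frac i{2mt}\beta\Ds\Psi .\]
By \eqref{dirac} and \eqref{Rk}, in $H^3$,
\begin{align*}
D_0\Psi&=-imtN\beta\Psi-N\Ds\Psi+O(\ve t^{-1/2}),\\
D_0\Ds\Psi&=imtN\beta\Ds\Psi+O(\ve\jT^5).
\end{align*}
So $D_0\Phi$ and $-imtN\beta\Phi$ both equal $-imtN\beta\Psi-\frac12N\Ds\Psi$, up to $O(\ve t^{-1/2})$. That is,
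\begin{equation}\label{FW}
\|D_0\Phi+imtN\beta\Phi\|_3\lesssim\ve t^{-1/2}.
\end{equation}
Let $s=\int_0^TtN\,dT$ be the proper time along a normal curve. By \eqref{FW}, $e^{im\beta s}\Phi$ converges in a parallel frame at the rate $\ve t^{-1/2}$, uniformly in $y$. By (i),
\[s=t+\varphi(y_\infty)\log t+s_0(y)+O(\ve^2t^{-1/2})\]
for a continuous function $s_0$. Since $|\Phi-\Psi|\lesssim\ve t^{-1/2}$, the claim follows with $\Psi_\infty=e^{-im\beta s_0}\lim e^{im\beta s}\Phi$.

(iv) Apply $D_a$ to the equation estimated in \eqref{FW}, and use \eqref{D0Da} with $q=0$. Pointwise,
\[D_0\big(e^{im\beta s}D_a\Phi\big)=-im\,\nabla_a\varphi\,\beta e^{im\beta s}\Phi+O(t^{-1/2}).\]
In a parallel frame, $\nabla\varphi$ and $e^{im\beta s}\Phi$ converge at the rate $t^{-1/2}$. Integration gives the formula for $|D\Psi|$.

Finally, let all fields be neutral. The formula shows that $\sum_I\|\Psi_I\|_1$ grows linearly unless $|d\varphi(y_\infty)||\Psi_{I,\infty}(y)|$ vanishes identically for every massive field. Suppose it does. By Lemma \ref{lem:T},
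\[\rho_\infty(y_\infty)=\sum_{m_I>0}m_I\Psi_{I,\infty}^\dagger\beta\Psi_{I,\infty}(y),\]
so $d\varphi=0$ on the open set $\{\rho_\infty\neq0\}$. On this set $\rho_\infty=-6\varphi$ is locally constant. As $\rho_\infty$ is continuous and $M$ is connected, $\rho_\infty$ is constant. This proves Theorem \ref{thm2}.

\appendix
\section{Local existence}
We need a local theorem with control of the time of existence. For related reductions to wave equations see \cite{MN,LMZ}.

We use the following standard result \cite{HKM,Ri}. Consider a system $\og^{\mu\nu}(w)\partial_\mu\partial_\nu w=\mathcal H(x,w,\partial w)$ with smooth coefficients over a closed 3-manifold, and let $s\geq4$. Data in $H^s\times H^{s-1}$ have a unique solution for a time that depends only on their norm and on the constant of hyperbolicity. The solution is smooth if the data are smooth. If the data are $\ve$-close to those of a fixed smooth solution, the two solutions stay $C\ve$-close in these norms for a fixed time.

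\begin{prop}\label{prop:loc}
Let $s\geq5$. Smooth data for \eqref{EDM} have a smooth development on a slab $[1-d,1+d]\times M$, on which $\og$ is uniformly close to $-dt^2+g_0$. The number $d>0$ depends only on a positive lower bound for $g_0$ and on the norm of $(g_0,K_0,A_0,E_0,\psi_0)$ in
\[H^s\times H^{s-1}\times H^s\times H^{s-1}\times H^s .\]
If the data are $\ve$-close to the Milne data in this norm, the solution is $C\ve$-close to the Milne model in $C^i(H^{s-i})$ for $0\leq i\leq s$. Developments are locally unique up to diffeomorphisms and gauge transformations, and there is a maximal globally hyperbolic development.
\end{prop}

\begin{proof}
In this proof $\nabla$ is the spacetime connection, $\ns=\cl^\mu\nabla_\mu$, and a circle refers to the Milne metric. Define
\begin{gather*}
H^\lambda=\og^{\mu\nu}(\overline\Gamma^\lambda_{\mu\nu}-\mathring\Gamma^\lambda_{\mu\nu}),\qquad G=\og^{\mu\nu}\mathring\nabla_\mu A_\nu,\qquad\chi_I=(\ns+m_I)\psi_I,\\
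\mathcal R_{\mu\nu}=\overline R_{\mu\nu}-\nabla_{(\mu}H_{\nu)},\qquad T'_{\mu\nu}=\overline T_{\mu\nu}-\tfrac12\og_{\mu\nu}\sum_I\re\langle\psi_I,\chi_I\rangle .
\end{gather*}
The principal part of $\mathcal R$ is $-\frac12\og^{\mu\nu}\partial_\mu\partial_\nu\og$.

\emph{The reduced system.} The frame of Section \ref{sec:spin} is a pointwise function of $\og$. In coordinates, with frame indices $\mathrm a,\mathrm b$,
\[\omega_{\mu\mathrm{ab}}=\og_{\lambda\sigma}e^\lambda_{[\mathrm a}\partial_{|\mu|}e^\sigma_{\mathrm b]}+\tfrac12e^\lambda_{\mathrm a}e^\sigma_{\mathrm b}(\partial_\sigma\og_{\lambda\mu}-\partial_\lambda\og_{\sigma\mu}).\]
Apply $\og^{\mu\nu}\partial_\nu$. Modulo first order terms, the first summand gives an expression linear in $\mathcal R$, and the second gives $\frac12e^\lambda_{\mathrm a}e^\sigma_{\mathrm b}(\partial_\sigma H_\lambda-\partial_\lambda H_\sigma)$. We also have $\overline R=\tr\mathcal R+\nabla^\mu H_\mu$ and
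\begin{equation}\label{lich}
\ns^2=\nabla^\mu\nabla_\mu-\tfrac14\overline R-\tfrac i2qF_{\mu\nu}\cl^\mu\cl^\nu .
\end{equation}
It follows that
\[(\ns-m)\chi=\og^{\mu\nu}\partial_\mu\partial_\nu\psi+Z_1(\mathcal R)\psi+Z_2(\nabla H)\psi+(\text{first order in }\og,A,\psi),\]
where $Z_1$ and $Z_2$ are linear, with coefficients depending on $\og$. With $\mathcal J_\mu=\sum_Iiq_I\langle\psi_I,\cl_\mu\psi_I\rangle$, we impose
\begin{equation}\label{red}
\begin{gathered}
\mathcal R=T'-\tfrac12(\tr T')\og,\qquad\nabla^\nu F_{\mu\nu}-\partial_\mu G=\mathcal J_\mu,\\
(\ns-m_I)\chi_I=Z_2(\nabla H)\psi_I .
\end{gathered}
\end{equation}
In the last equation we eliminate $Z_1(\mathcal R)$ by means of the first. Then \eqref{red} is a system of the standard form for $w=(\og,A,\psi)$. Initially we take unit lapse, zero shift and $A(\partial_t)=0$. The time derivatives not given by $K_0$ and $E_0$ are fixed by $H=G=\chi_I=0$. The quoted result gives a solution of \eqref{red} with the stated bounds. The constraints imply $\partial_tH=\partial_tG=0$ initially.

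\emph{Propagation of the gauge.} Fix one field. Let $\Theta_{\mu\nu}=\re\langle\psi,\cl_\mu\nabla_\nu\psi\rangle$, and let $\mathcal J$ be the current of this field. Products of one, respectively three, distinct Clifford matrices are skew, respectively symmetric, for $\langle\cdot,\cdot\rangle$. Moreover, $\cl^\mu[\nabla_\mu,\nabla_\nu]$ equals $-iqF_{\mu\nu}\cl^\mu$ plus a real multiple of $\overline R_{\nu\lambda}\cl^\lambda$. Together with \eqref{lich}, these facts give
\begin{align*}
\nabla^\mu\Theta_{\mu\nu}&=F_{\nu\lambda}\mathcal J^\lambda+\re\big(\langle\psi,\nabla_\nu\chi\rangle-\langle\chi,\nabla_\nu\psi\rangle\big),\\
\nabla^\mu\Theta_{\nu\mu}&=F_{\nu\lambda}\mathcal J^\lambda+\re\langle\psi,\cl_\nu(\ns-m)\chi\rangle .
\end{align*}
The correction in $T'$ cancels the term with $\nabla_\nu\chi$. Adding the Maxwell part and using \eqref{red}, we obtain
\[\nabla^\mu T'_{\mu\nu}=-F_\nu{}^\lambda\partial_\lambda G+\sum_I\re\Big(\tfrac12\langle\psi_I,\cl_\nu Z_2(\nabla H)\psi_I\rangle-\langle\chi_I,\nabla_\nu\psi_I\rangle\Big).\]
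The Bianchi identity and the divergence of the reduced Maxwell equation give
\[\Box H_\nu+\overline R_\nu^\mu H_\mu=-2\nabla^\mu T'_{\mu\nu},\qquad\Box G=2\sum_Iq_I\im\langle\psi_I,\chi_I\rangle .\]
With the last equation of \eqref{red}, this is a linear homogeneous system for $(H,G,\chi)$. Its right-hand sides contain first derivatives of $H$ and $G$, but no derivative of $\chi$. The energy estimate for $(H,G)$ in $H^1$ and $\chi$ in $L^2$ shows that all three vanish. Hence \eqref{EDM} holds.

\emph{Uniqueness.} Near the initial surface, any development can be brought into the gauge $H=G=0$. One solves a wave map equation for the coordinates and a linear wave equation for the gauge function, and then changes to the frame above. Uniqueness for \eqref{red} gives local geometric uniqueness. The maximal development is then obtained by the argument of \cite{CBG}; see \cite{MN} for its formulation with spinors.
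\end{proof}

\section{Solutions of the constraints}
The constraints are \eqref{con} at $t=1$, with $\rho$ and $J$ as in Lemma \ref{lem:T}, together with Gauss' law. Choose smooth free data: a metric $\tilde g$, a $\tilde g$-tracefree tensor $\tilde\Sigma$, one-forms $A_0$ and $\tilde E$, and spinors $\tilde\psi_I$. Assume that they are close to $(\gamma,0,0,0,0)$ in the norms of \eqref{data}, and that
\[\sum_Iq_I\int_M|\tilde\psi_I|^2dV_{\tilde g}=0 .\]
Then $\Delta_{\tilde g}v=\sum_Iq_I|\tilde\psi_I|^2-\dv_{\tilde g}\tilde E$ has a solution $v$. Let $\mathbb L$ be the conformal Killing operator of $\tilde g$. For a function $\theta>0$ and a vector field $Z$, put
\begin{gather*}
g_0=\theta^4\tilde g,\qquad K_0=g_0+\Sigma,\qquad\Sigma=\theta^{-2}(\tilde\Sigma+\mathbb LZ),\\
E_0=\theta^{-2}(\tilde E+dv),\qquad\psi_{I,0}=\theta^{-3}\tilde\psi_I .
\end{gather*}
Gauss' law holds for every $\theta$, and \eqref{con} becomes
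\begin{align*}
-8\Delta_{\tilde g}\theta+R(\tilde g)\theta+6\theta^5&=\theta^5\big(|\Sigma|^2_{g_0}+2\rho\big),\\
\dv_{\tilde g}(\tilde\Sigma+\mathbb LZ)&=-\theta^6J .
\end{align*}
The right-hand sides are at least quadratic in the small quantities and contain no second derivatives of $(\theta,Z)$. At the Milne data, the linearization in $(\theta,Z)$ is $(-8\widehat\Delta+24,\ \dv_\gamma\mathbb L)$. This is an isomorphism $H^5\to H^3$, because a closed hyperbolic manifold has no conformal Killing fields. The implicit function theorem gives a solution near $(1,0)$, which is smooth by elliptic regularity. For sufficiently small free data, the resulting initial data satisfy the hypotheses of Theorem \ref{thm1}.

\end{document}
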